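# Minimal couplings and the Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that the Ultrapower Axiom holds if and only if the Ketonen order is linear. We give a short proof from the definitions. To compare two ultrapowers, take a Ketonen-minimal coupling of the two ultrafilters and compare it with each of its own marginals. The proof also shows that it suffices to assume that every countably complete ultrafilter on an ordinal is Ketonen comparable with its Rudin–Keisler images.

## 1. Introduction

We work in ZFC. A *measure* is a countably complete ultrafilter, possibly principal. We write $j_U:V\to M_U$ for the ultrapower embedding of a measure $U$, with $M_U$ transitive. An *internal ultrapower embedding* of an inner model $M$ is the ultrapower embedding computed in $M$ from a measure of $M$.

The *Ultrapower Axiom* (UA) states that any two measures $U,W$ admit a *comparison*: a pair of internal ultrapower embeddings $i_0:M_U\to N$ and $i_1:M_W\to N$ with $i_0\circ j_U=i_1\circ j_W$. The Ketonen order is defined in Section 2.

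**Theorem.** *The following are equivalent.*

* **(a)** *The Ketonen order linearly orders the measures on ordinals.*
* **(b)** *The Ultrapower Axiom holds.*
* **(c)** *For every measure $Z$ on an ordinal $\gamma$ and every $g:\gamma\to\gamma$, the measure $Z$ and its image $g_*Z$ are equal or Ketonen comparable.*

### Previous work

The order originates with Ketonen [7]. Its well-foundedness in general, and the equivalence of (a) and (b), are due to Goldberg. That equivalence is the main theorem of [2] and was published in [3] and [4]. A version in ZF + DC is [5, Theorem 3.8], as reported in [6, §3].

The substantial implication is (a) ⇒ (b). The simplest earlier proof known to me is Goldberg's reciprocity argument [2, §5.2], which has three steps.

1. In $M_U$, take the Ketonen-least measure whose $U$-limit is $W$. In $M_W$, take the least measure whose $W$-limit is $U$.
2. Code the two resulting iterated ultrapowers by measures on ordinals, using natural sums of ordinals.
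3. Show that neither of these measures is below the other. This uses a characterization of the Ketonen order by elementary embeddings, and a separate theorem that definable elementary embeddings are pointwise minimal on the ordinals.

Step 1 requires well-foundedness, which is proved in [2] by copying a descending sequence into an ultrapower. This description follows the text of [2]. To my knowledge [3] and [4] use the same plan; I have not seen the proof in [5].

### What is new

We replace reciprocity by a different argument. We make one minimal choice, in $V$, of a measure $Z$ with marginals $U$ and $W$. We then compare $Z$ with a suitably placed copy of $U$. One outcome contradicts minimality. In the other, *the witness to the Ketonen inequality is itself the required measure of $M_U$*. Symmetry gives the measure of $M_W$.

There are therefore no two constructions to reconcile. The proof needs no minimization inside ultrapowers, no natural sums, no factor embeddings, and no theorem on definable embeddings. In place of that theorem we use only irreflexivity. Ultrapowers enter at the end, through Łoś's theorem, because UA is stated in terms of them. The argument uses only the formally weaker hypothesis (c), whose equivalence with UA I have not seen stated before.

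The idea of choosing Ketonen-minimal objects comes from Ketonen and Goldberg. We also reprove well-foundedness in a few lines, by simultaneous recursion along a descending sequence. Such recursions appear in the Martin–Monk argument for the Wadge order, and in Fernandes and Duzi's recent proof of the stronger fact that the Lipschitz order on measures is well-founded [1]. For the Ketonen order, an integer counter suffices.

## 2. The Ketonen order

We regard measures as $\{0,1\}$-valued set functions, and abbreviate "almost every" to "a.e." If $Y\subseteq X$, we identify measures on $Y$ with measures on $X$ that concentrate on $Y$. The image of $U$ under a map $g$ is given by $g_*U(A)=U(g^{-1}[A])$.

Let $W$ be a measure on $X$. By countable completeness, a function $f:X\to\omega$ is constant on a set in $W$. We write $\int f\,dW$ for this constant value. If a measure $U_x$ on $Y$ is given for $W$-a.e. $x$, then
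$$U(A)=\int U_x(A)\,dW(x)$$
defines a measure on $Y$, written $U=\int U_x\,dW(x)$. Thus $U$ concentrates on a set exactly when a.e. $U_x$ does. Applying this to preimages gives
$$g_*U=\int g_*U_x\,dW(x),\qquad \int f\,dU=\int\Big(\int f\,dU_x\Big)\,dW(x) \tag{1}$$
for every map $g$ on $Y$ and every $f:Y\to\omega$.

**Definition.** Let $(X,\prec)$ be a well-founded strict partial order, and let $U,W$ be measures on $X$. Put $U\prec_k W$ if
$$U=\int U_x\,dW(x),$$
where $U_x$ concentrates on $\{y:y\prec x\}$ for $W$-a.e. $x$.

For an ordinal with its usual order this is the *Ketonen order* $<_k$, and enlarging the ordinal does not change it. Each measure on an ordinal is identified with a unique tail uniform measure, namely its restriction to the least ordinal on which it concentrates. Under this identification, $<_k$ is exactly the order defined in [2, §4.1].

**Lemma 1.** *The relation $\prec_k$ is a well-founded strict partial order.*

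*Proof.* Suppose that $U_{n+1}\prec_k U_n$ for all $n<\omega$. Write $U_{n+1}=\int U_{n,x}\,dU_n(x)$, where $U_{n,x}$ concentrates below $x$ for all $x$ in some $A_n\in U_n$. Define $f_n(x)\in\omega$ by recursion on $x$, simultaneously for all $n$:
$$f_n(x)=\begin{cases}1+\int f_{n+1}\,dU_{n,x}&\text{if }x\in A_n,\\ 0&\text{otherwise.}\end{cases}$$
The integral uses only values at points below $x$, so the recursion is legitimate. By (1),
$$\int f_n\,dU_n=1+\int f_{n+1}\,dU_{n+1}.$$
This gives an infinite descending sequence of natural numbers, a contradiction. Hence $\prec_k$ is well-founded, and in particular irreflexive.

For transitivity, let $U=\int U_y\,dW(y)$ and $W=\int W_x\,dZ(x)$ witness $U\prec_k W\prec_k Z$. For $Z$-a.e. $x$, the measure $U'_x=\int U_y\,dW_x(y)$ is defined and concentrates below $x$. By (1), $U=\int U'_x\,dZ(x)$. ∎

## 3. Minimal couplings

Fix measures $U,W$ on an ordinal $\delta$. For a measure $D$, write $\{\alpha\}\times D$ and $D\times\{\beta\}$ for its images under $\xi\mapsto(\alpha,\xi)$ and $\xi\mapsto(\xi,\beta)$.

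A *coupling* of $U$ and $W$ is a measure on $\delta\times\delta$ whose *marginals*, its images under the two projections, are $U$ and $W$. One example is $\int(\{\alpha\}\times W)\,dU(\alpha)$.

Order $\delta\times\delta$ coordinatewise: $(\alpha',\beta')\prec(\alpha,\beta)$ if $\alpha'\le\alpha$, $\beta'\le\beta$, and the two pairs differ. This order is well-founded, so by Lemma 1 there is a $\prec_k$-minimal coupling.

**Lemma 2.** *Assume* (c), *and let $Z$ be a $\prec_k$-minimal coupling of $U$ and $W$. Then there are measures $W_\alpha$ and $U_\beta$ on $\delta$ such that*
$$Z=\int(\{\alpha\}\times W_\alpha)\,dU(\alpha)=\int(U_\beta\times\{\beta\})\,dW(\beta). \tag{2}$$

*Proof.* Exchanging the coordinates preserves $\prec$, so it suffices to find the $W_\alpha$.

Well-order $\delta\times(\delta+1)$ lexicographically, comparing first coordinates first. Let $<_k$ be the Ketonen order for this well-order, and put
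$$U^+=U\times\{\delta\}.$$
This is the image of $Z$ under the map $(\alpha,\beta)\mapsto(\alpha,\delta)$, which moves each point to the top of its column. The measures $Z$ and $U^+$ concentrate on disjoint sets, so they are distinct. By (c), applied to the order type of this well-order, there are two cases.

*Case 1: $U^+<_kZ$.* Let $U^+=\int D_{\alpha,\beta}\,dZ(\alpha,\beta)$ witness this. Since $U^+$ concentrates on $\delta\times\{\delta\}$, so does a.e. $D_{\alpha,\beta}$. For $\beta<\delta$, the point $(\xi,\delta)$ precedes $(\alpha,\beta)$ only if $\xi<\alpha$. Hence a.e. $D_{\alpha,\beta}$ has the form $E_{\alpha,\beta}\times\{\delta\}$, where $E_{\alpha,\beta}$ is a measure on $\alpha$. Define
$$Z'=\int(E_{\alpha,\beta}\times\{\beta\})\,dZ(\alpha,\beta).$$
By (1), $Z'$ has the same first marginal as $U^+$ and the same second marginal as $Z$. So $Z'$ is a coupling of $U$ and $W$. But $E_{\alpha,\beta}\times\{\beta\}$ concentrates on the $\prec$-predecessors of $(\alpha,\beta)$. Thus $Z'\prec_kZ$, contradicting minimality.

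*Case 2: $Z<_kU^+$.* Then $Z=\int Z_\alpha\,dU(\alpha)$, where a.e. $Z_\alpha$ concentrates lexicographically below $(\alpha,\delta)$. Like $Z$, a.e. $Z_\alpha$ also concentrates on $\delta\times\delta$, and hence on $(\alpha+1)\times\delta$.

Let $\pi$ be the first projection. By (1), $U=\int\pi_*Z_\alpha\,dU(\alpha)$. If a.e. $Z_\alpha$ concentrated on $\alpha\times\delta$, this equation would witness $U<_kU$, contrary to Lemma 1. So a.e. $Z_\alpha$ concentrates on $\{\alpha\}\times\delta$. That is, it has the form $\{\alpha\}\times W_\alpha$. ∎

## 4. Proof of the theorem

The implication **(a) ⇒ (c)** is immediate. What remains is the standard translation between measures and ultrapowers.

**(c) ⇒ (b).** Let $U,W$ be measures. Passing to isomorphic copies, we may assume that both lie on one ordinal $\delta$. Take $Z$ as in (2). By Łoś's theorem, $W^*=[\alpha\mapsto W_\alpha]_U$ is a measure of $M_U$ on $j_U(\delta)$. Let $i_0:M_U\to N$ be its internal ultrapower embedding.

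For a function $f$ on $\delta\times\delta$, put $f^*=[\alpha\mapsto f(\alpha,\cdot)]_U$. Every function on $j_U(\delta)$ in $M_U$ has this form. If $R$ is $=$ or $\in$, then Łoś's theorem and (2) give
$$\begin{aligned}
[f^*]_{W^*}\mathrel R[g^*]_{W^*}
&\iff \text{for $U$-a.e. $\alpha$, for $W_\alpha$-a.e. $\beta$, }\ f(\alpha,\beta)\mathrel R g(\alpha,\beta)\\
&\iff [f]_Z\mathrel R[g]_Z .
\end{aligned}$$
So $[f]_Z\mapsto[f^*]_{W^*}$ is an isomorphism from $M_Z$ onto $N$. Both classes are transitive, so it is the identity. Taking $f$ constant gives $i_0\circ j_U=j_Z$.

In the same way, the second expression in (2) gives an internal ultrapower embedding $i_1:M_W\to M_Z$ with $i_1\circ j_W=j_Z$. Thus $(i_0,i_1)$ is a comparison.

**(b) ⇒ (a).** This is Goldberg's argument, included for completeness. By Lemma 1, it suffices to show that distinct measures $U,W$ on an ordinal $\delta$ are comparable. Take a comparison $(i_0,i_1)$, and put
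$$j=i_0\circ j_U=i_1\circ j_W,\qquad a=i_0([\mathrm{id}]_U),\qquad b=i_1([\mathrm{id}]_W).$$
Then $U=\{A\subseteq\delta:a\in j(A)\}$ and $W=\{A\subseteq\delta:b\in j(A)\}$. Hence $a\ne b$, and by symmetry we may assume $a<b$.

Since $i_1$ is internal, the set
$$D=\{B\in M_W: B\subseteq[\mathrm{id}]_W\text{ and }a\in i_1(B)\}$$
belongs to $M_W$. Since $a<b$, it is a measure of $M_W$ on the ordinal $[\mathrm{id}]_W$. By Łoś's theorem, $D=[\beta\mapsto D_\beta]_W$, where $D_\beta$ is a measure on $\beta$ for $W$-a.e. $\beta$. For every $A\subseteq\delta$,
$$A\in U\iff a\in j(A)\cap b\iff j_W(A)\cap[\mathrm{id}]_W\in D\iff A\cap\beta\in D_\beta\text{ for $W$-a.e. }\beta.$$
Therefore $U=\int D_\beta\,dW(\beta)$, and $U<_kW$. ∎
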